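\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\qed{\hfill$\Box$\par\medskip}
\def\kk{{\bf k}}
\def\ZZ{{\bf Z}}
\def\NN{{\bf N}}
\def\QQ{{\bf Q}}
\def\bS{{\bf S}}
\def\cH{{\cal H}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fM{\mathfrak{M}}

\title{{\bf Morita classes of rings of differential operators
on unibranch toric varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two affine varieties are called differentially equivalent when their
rings of differential operators are Morita equivalent.
We decide when two affine toric varieties without torus factors are
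differentially equivalent, assuming only that one of them has bijective
normalization. The dimension is arbitrary, and the varieties need not be
normal or Cohen--Macaulay.
The answer is given by the facet normals up to sign, together with a finite
set that records divisor classes and families of holes of the semigroup.
We work it out for normal varieties and for surfaces.
\end{abstract}

\section{Introduction}

Let $D(X)$ be the ring of differential operators on an affine variety $X$
in characteristic zero. A basic problem, surveyed by Berest and Wilson
(\cite{BW}), asks how much of $X$ is determined by the Morita class of
$D(X)$. Several families of equivalences are known.
Smith and Stafford proved that a curve with bijective normalization is
differentially equivalent to its normalization (\cite{SS}).
Chamarie and Stafford (\cite{CS}) and Ben-Zvi and Nevins (\cite{BN})
extended this to higher dimensions under depth conditions, when the
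normalization is smooth.
Musson (\cite{Musson88}) and Felder and Rossi (\cite{FR}) used Fourier
transforms to obtain different toric varieties with isomorphic rings of
differential operators.
Necessary conditions for Morita equivalence were found by Tikaradze, through
reduction modulo $p$, for smooth varieties (\cite{Tik1}) and for
deformations of Kleinian singularities (\cite{Tik2}).

For a toric variety that is not normal, $D(X)$ need not be simple
(\cite{Saito07}) or left Noetherian (\cite{SaitoTakahashi}).
In this paper we solve the differential equivalence problem for affine
toric varieties without torus factors whose normalization is bijective.
We call them unibranch.
We also prove that being unibranch is a Morita invariant, so the result
describes the whole class of such a variety among affine toric varieties
without torus factors.
In particular, only finitely many classes of unibranch toric varieties have
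a given normalization.

In Section 2, we attach a finite set $T(\Lambda)$ to a unibranch semigroup
$\Lambda$ and state the classification (Theorem \ref{main}).
Section 3 constructs the equivalences. It adapts Saito's method of
producing isomorphisms of $A$-hypergeometric systems from products of
opposite shift operators (\cite{Saito01}).

Sections 4 and 5 prove the converse. In Section 4, we replace $D(X)$ by a
right ideal in the ring of differential operators of the normalization.
In Section 5, we reduce this ideal modulo a large prime and read off
$T(\Lambda)$ from its indecomposable summands over the completed center.
Sections 6 and 7 treat the normal case and the surface case.

\section{Main theorem}

Let $\kk$ be a field of characteristic zero. Morita equivalences are
understood to be $\kk$-linear. Let $M$ be a lattice of rank $d\geq1$, and
put $V=M\otimes\kk$ and $M_\QQ=M\otimes\QQ$.
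By a {\it semigroup} we mean a finitely generated submonoid
$\Lambda\subset M$ that generates $M$ as a group and has no nonzero units.
We write $D(\Lambda)$ for the ring of differential operators of
$\kk[\Lambda]$.

Let $u_1,\dots,u_n:M\to\ZZ$ be the primitive inner normals of the facets of
the cone $\QQ_{\geq0}\Lambda$. They span the dual space of $M_\QQ$, and no
two are proportional. The normalization of $\Lambda$ is
$\bar\Lambda=\{a\in M\mid u_i(a)\geq0\text{ for all }i\}$.
Its class group is
$$
\Gamma=\ZZ^n/u(M),\qquad u=(u_1,\dots,u_n).
$$
Let $\gamma_i\in\Gamma$ be the class of the $i$-th unit vector.
For $I\subset\{1,\dots,n\}$ put
$V_I=\bigcap_{i\in I}\ker u_i\subset V$. For a face $\tau$ of the cone put
$$
I(\tau)=\{i\mid u_i|_\tau=0\},\qquad
\Lambda_\tau=\Lambda+\ZZ(\Lambda\cap\tau).
$$
Thus $V_{I(\tau)}=\kk\tau$.
We call $\Lambda$ {\it unibranch} if $\ZZ(\Lambda\cap\tau)=M\cap\QQ\tau$ for
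every face $\tau$. This says that the normalization map is bijective on
geometric points.

Suppose that $\Lambda$ is unibranch. Put $S_i=u_i(\Lambda)$, a cofinite
subset of $\NN=\{0,1,2,\dots\}$.
If $I=I(\tau)$ for a face $\tau$ of codimension at least two, put
$$
H_I=\{a\in M\mid a\notin\Lambda_\tau,\
a\in\Lambda_\rho\text{ for all faces }\rho\supsetneq\tau\}+V_I .
$$
We call $I$ {\it essential} if $H_I\neq\emptyset$.
In the notation of \cite{Saito01}, $H_I$ consists of the
$\beta\in M+\kk\tau$ for which $\tau$ is a maximal face with
$E_\tau(\beta)=\emptyset$.

For $s\in\QQ$ and $\beta\in M_\QQ$ define
$$
\nu_i(s)=\begin{cases}s-1&\text{if }s\in\ZZ\setminus S_i,\\
\lfloor s\rfloor&\text{otherwise,}\end{cases}
$$
$$
c(\beta)=\sum_{i=1}^n\nu_i(u_i(\beta))\gamma_i,\qquad
\cH(\beta)=\{I\mid\beta\in H_I\}.
$$
Our invariant is the set
\begin{equation}\label{T}
T(\Lambda)=\{\,(c(\beta),\cH(\beta))\mid\beta\in M_\QQ\,\}.
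\end{equation}
The group $\Gamma$ acts on such sets by addition in the first component.
Objects attached to a second semigroup $\Lambda'\subset M'$ carry a prime.

\begin{theorem}\label{main}
Let $\Lambda$ be a unibranch semigroup and $\Lambda'$ any semigroup.
Then $D(\Lambda)$ and $D(\Lambda')$ are Morita equivalent if and only if
$\Lambda'$ is unibranch and the following hold for some identification of
the lattices $M$, $M'$ and some numbering of the facets.
\begin{enumerate}
\item[(a)] $n'=n$ and $u_i'=\varepsilon_iu_i$ with $\varepsilon_i=\pm1$.
\item[(b)] $\varepsilon_i=1$ whenever $i$ lies in an essential set of
$\Lambda$.
\item[(c)] $T(\Lambda')=T(\Lambda)+\gamma_\varepsilon+\kappa$ for a torsion
element $\kappa\in\Gamma$.
\end{enumerate}
Here $\Gamma'$ is identified with $\Gamma$ by
$\gamma_i'=\varepsilon_i\gamma_i$, and
$\gamma_\varepsilon=\sum_{\varepsilon_i=-1}\gamma_i$.
\end{theorem}

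The if-part is proved at the end of Section 3, and the only-if-part at the
end of Section 5. We first record some elementary facts. Put
$$
C=\Bigl\{\,\sum_i\lfloor u_i(x)\rfloor\gamma_i\Bigm|
x\in M_\QQ,\ u_i(x)\notin\ZZ\text{ for all }i\,\Bigr\}.
$$
These are the conic classes of \cite{BG}.

\begin{proposition}\label{basic}
\begin{enumerate}
\item For any semigroup, $\bar\Lambda\setminus\Lambda$ is a finite union of
sets $h_j+(\Lambda\cap\tau_j)$, where the $\tau_j$ are faces.
\item If $\Lambda$ is unibranch, each $H_I$ is a finite union of translates
of $V_I$, and $u_i(H_I)\subset S_i$ for $i\in I$.
Each $\cH(\beta)$ is an antichain.
\item $T(\Lambda)$ lies in a finite set that depends only on $\bar\Lambda$.
\item $T(\bar\Lambda)=C\times\{\emptyset\}$. Under condition {\rm (a)} we
have $C'=C+\gamma_\varepsilon$.
\end{enumerate}
\end{proposition}

{\bf Proof.}
(1) Take an $M$-graded prime filtration of the finite
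$\kk[\Lambda]$-module $\kk[\bar\Lambda]/\kk[\Lambda]$.

(2) Let $a$ be as in the definition of $H_I$. It lies in $\Lambda_\rho$ for
each facet $\rho\supset\tau$, so $u_i(a)\in S_i$ for $i\in I$.
After adding an element of $\Lambda\cap\tau$ we may assume
$a\in\bar\Lambda$. Then $a+(\Lambda\cap\tau)\subset\bar\Lambda\setminus\Lambda$.
Taking Zariski closures, we get $a+\kk\tau\subset h_j+\kk\tau_j$ for some $j$.
Since $h_j\notin\Lambda_{\tau_j}$ and $\Lambda$ is unibranch,
$a\notin\Lambda_{\tau_j}$. Hence $\tau_j=\tau$, which proves finiteness.
If $J\subsetneq I$ and $a+V_I$ met $H_J$, then $a$ would lie in $H_J$,
contrary to the choice of $a$.

(3) In $\Gamma\otimes\QQ$ we have $\sum_iu_i(\beta)\gamma_i=0$. So the image
of $c(\beta)$ lies in the bounded set $\sum_i[-1,0]\gamma_i$.

(4) For $\bar\Lambda$ we have $S_i=\NN$, and no set is essential.
Given $\beta$, let $w$ be the sum of $\beta$ and a small interior vector of
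the cone. Then $u_i(w)>0$ if $u_i(\beta)\geq0$, and $u_i(w)<0$ otherwise.
For small $\epsilon>0$, the numbers $u_i(\beta+\epsilon w)$ are
non-integers with floors $\nu_i(u_i(\beta))$. This proves the first claim.
The second follows from $-\lfloor-s\rfloor=\lfloor s\rfloor+1$ for
$s\notin\ZZ$.
\qed

\begin{corollary}
The unibranch semigroups with a given normalization give only finitely many
Morita classes of rings $D(\Lambda)$.
\end{corollary}

\begin{example}\rm
Consider the following subsets of $\NN^3$:
$$
\ell_1=\{(1,0,z)\mid z\in\NN\},\quad
\ell_2=\{(1,y,0)\mid y\in\NN\},\quad
\ell_3=\{(0,y,1)\mid y\in\NN\}.
$$
The semigroups $\Lambda=\NN^3\setminus(\ell_1\cup\ell_2)$ and
$\Lambda'=\NN^3\setminus(\ell_1\cup\ell_3)$ are unibranch.
For both, $\Gamma=0$ and the essential sets are $\{1,2\}$ and $\{1,3\}$.
The line $\ell_1$ meets $\ell_2$ but not $\ell_3$, so $T(\Lambda)$ has four
elements and $T(\Lambda')$ has three.
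Hence $D(\Lambda)$ and $D(\Lambda')$ are not Morita equivalent.
\end{example}

\section{Markings}

Let $\kk[V]$ be the ring of polynomial functions $f(\theta)$ on $V$.
The ring of differential operators of $\kk[M]$ is
$\cD=\bigoplus_{m\in M}t^m\kk[V]$. Here $f(\theta)t^m=t^mf(\theta+m)$, and
$t^mf$ sends the monomial $t^a$ to $f(a)t^{a+m}$.
For semigroups $\Lambda,\Lambda'\subset M$, the operators that map
$\kk[\Lambda]$ into $\kk[\Lambda']$ form the space
$$
D(\Lambda,\Lambda')=
\bigoplus_{m\in M}t^m\,{\bf I}\bigl(\Lambda\setminus(\Lambda'-m)\bigr),
$$
where ${\bf I}$ denotes the vanishing ideal. One has
$D(\Lambda)=D(\Lambda,\Lambda)$ (\cite{Musson87}, \cite{SaitoTraves}).

We need to translate and reflect the data $S_i$ and $H_I$, so we detach them
from the semigroup. A {\it marking} $\bS$ of $(M;u_1,\dots,u_n)$ consists of
the following.
\begin{enumerate}
\item Sets $S_i\subset\ZZ$, each differing from $\NN$ in finitely many
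elements.
\item For each $I$ with ${\rm codim}\,V_I\geq2$ and
$I=\{i\mid u_i|_{V_I}=0\}$, a finite and possibly empty union $H_I$ of
rational translates of $V_I$, with $u_i(H_I)\subset S_i$ for $i\in I$.
\end{enumerate}
A unibranch semigroup has a marking by Proposition \ref{basic} (2).
Formula (\ref{T}) defines $T(\bS)$ for every marking.

For $\beta\in V$ put
$$
\cB(\beta)=\{\,\{i\}\mid u_i(\beta)\in\ZZ\setminus S_i\,\}
\cup\{\,I\mid\beta\in H_I\,\}.
$$
Given markings $\bS$, $\bS'$ and $m\in M$, let $\Omega_m(\bS,\bS')$ be the
set of $\beta\in V$ such that some member of $\cB'(\beta+m)$ contains no
member of $\cB(\beta)$. Define
$$
D(\bS,\bS')=\bigoplus_{m\in M}t^m\,{\bf I}(\Omega_m(\bS,\bS')),\qquad
D(\bS)=D(\bS,\bS).
$$
Clearly $\Omega_{m+m'}(\bS,\bS'')\subset
\Omega_m(\bS,\bS')\cup(\Omega_{m'}(\bS',\bS'')-m)$. Hence
\begin{equation}\label{compose}
D(\bS',\bS'')\,D(\bS,\bS')\subset D(\bS,\bS'').
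\end{equation}

The singletons in $\cB'(\beta+m)$ contribute to $\Omega_m$ the zero set of
\begin{equation}\label{bm}
b_m=\prod_{i=1}^n\ \prod_{s\in S_i,\ s+u_i(m)\notin S_i'}(u_i-s).
\end{equation}
The other members $I$ contribute a finite union $\Omega^\circ_m$ of
translates of the spaces $V_I$. On such a translate $u_i$ is nonconstant for
$i\notin I$, and $u_i+u_i(m)$ has a value in $S_i'$ for $i\in I$.
So $b_m$ does not vanish identically on it, and
\begin{equation}\label{factor}
{\bf I}(\Omega_m)=b_m\,{\bf I}(\Omega_m^\circ).
\end{equation}

\begin{proposition}\label{closure}
Let $\Lambda,\Lambda'\subset M$ be unibranch semigroups with the same cone,
and let $\bS,\bS'$ be their markings. Then
$D(\Lambda,\Lambda')=D(\bS,\bS')$.
\end{proposition}

{\bf Proof.}
For $a\in M$, the members of $\cB(a)$ are the sets $I(\rho)$ of the maximal
faces $\rho$ with $a\notin\Lambda_\rho$. Thus $a\in\Lambda_\tau$ if and only
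if $I(\tau)$ contains no member of $\cB(a)$. Taking $\tau=\{0\}$, we get
$\Lambda\setminus(\Lambda'-m)\subset\Omega_m$.

Conversely, suppose that $I(\tau)\in\cB'(\beta+m)$ contains no member of
$\cB(\beta)$. Then $\beta\in a+\kk\tau$ for some $a\in\Lambda_\tau$ with
$a+m\notin\Lambda'_\tau$, and we may take $a\in\Lambda$.
The set $a+(\Lambda\cap\tau)$ lies in $\Lambda\setminus(\Lambda'-m)$ and is
Zariski dense in $a+\kk\tau$. So $\Omega_m$ is the Zariski closure of
$\Lambda\setminus(\Lambda'-m)$.
\qed

\begin{proposition}\label{context}
If $T(\bS)=T(\bS')$, then $D(\bS)$ and $D(\bS')$ are Morita equivalent.
\end{proposition}

{\bf Proof.}
Let $\beta\in M_\QQ$. We first find $\beta''\in\beta+M$ with
$\cB'(\beta'')=\cB(\beta)$.
By hypothesis there are $\beta'\in M_\QQ$ and $a\in M$ with
$\cH'(\beta')=\cH(\beta)$ and
$$
l_i:=\nu_i(u_i(\beta))=\nu_i'(u_i(\beta'))+u_i(a)\qquad(i=1,\dots,n).
$$
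Both $u_i(\beta)$ and $u_i(\beta'+a)$ lie in $[l_i,l_i+1]$. The first equals
$l_i$ exactly when $u_i(\beta)\in S_i$. The second equals $l_i$ exactly when
$u_i(\beta')\in S_i'$.
Put $w=\beta'+a-\beta$ and $\beta''=\beta'+Kw$, where $K$ is a large integer
with $(K+1)w\in M$. Then $\beta''\in\beta+M$.

Suppose $u_i(\beta)\in\ZZ$. If $u_i(w)=0$, then
$u_i(\beta'')=u_i(\beta')$, and this lies in $S_i'$ exactly when
$u_i(\beta)\in S_i$. If $u_i(w)\neq0$, then $u_i(w)>0$ exactly when
$u_i(\beta)\in S_i$, and the same conclusion about $u_i(\beta'')$ holds
because $K$ is large. So $\cB'(\beta'')$ and $\cB(\beta)$ have the same
singletons.
If $I\in\cH(\beta)=\cH'(\beta')$, then $u_i(\beta)=l_i=u_i(\beta'+a)$ for
$i\in I$. Hence $w\in V_I$ and $I\in\cH'(\beta'')$.
If $I\in\cH'(\beta'')$, then $w\in V_I$ because $K$ is large, and so
$I\in\cH'(\beta')$. Therefore $\cB'(\beta'')=\cB(\beta)$.

We now argue as in the isomorphism criterion of \cite[Section 4]{Saito01}.
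The ideal $D(\bS',\bS)D(\bS,\bS')$ of $D(\bS)$ contains the polynomials
$$
t^{-m}f'\cdot t^mf=f'(\theta+m)f(\theta),\qquad
f\in{\bf I}(\Omega_m(\bS,\bS')),\quad f'\in{\bf I}(\Omega_{-m}(\bS',\bS)).
$$
Their common zero set over $\bar\kk$ is a finite union of rational affine
subspaces. Taking $m=\beta''-\beta$ shows that it contains no rational point
$\beta$. So it is empty, and the ideal is all of $D(\bS)$.
The same holds with $\bS$ and $\bS'$ exchanged. Thus the Morita context
given by (\ref{compose}) is an equivalence.
\qed

{\bf Proof of the if-part of Theorem \ref{main}.}
Let $\bS$ be the marking of $\Lambda$. Since $\kappa$ is torsion,
$\kappa=\sum_iu_i(v)\gamma_i$ for some $v\in M_\QQ$ with $u(v)\in\ZZ^n$.
The sets $S_i+u_i(v)$ and $H_I+v$ form a marking $\bS^v$ with
$T(\bS^v)=T(\Lambda)+\kappa$. The automorphism
$t^mf(\theta)\mapsto t^mf(\theta-v)$ of $\cD$ carries $D(\Lambda)$ onto
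$D(\bS^v)$.

The marking $\bS'$ of $\Lambda'$ refers to the forms $u_i'$. We define a
marking $\tilde\bS$ for the forms $u_i$ by
$$
\tilde S_i=S_i'\ \ (\varepsilon_i=1),\qquad
\tilde S_i=\ZZ\setminus(-S_i')\ \ (\varepsilon_i=-1),\qquad
\tilde H_I=H_I'.
$$
By (c) the two semigroups have the same essential sets. By (b), then,
$\tilde\bS$ is a marking and
$\Omega^\circ_m(\tilde\bS,\tilde\bS)=\Omega^\circ_m(\bS',\bS')$.
Up to sign, the ratio of the corresponding polynomials (\ref{bm}) is
$$
\varphi_m=\prod_{\varepsilon_i=-1}\ \prod_{s\in\ZZ}
(u_i-s)^{[s\in\tilde S_i]-[s+u_i(m)\in\tilde S_i]},
$$
where a bracket is $1$ if the statement in it holds and $0$ otherwise.
We have $\varphi_{m+m'}(\theta)=\varphi_m(\theta+m')\varphi_{m'}(\theta)$.
So by (\ref{factor}), $t^mf\mapsto t^m\varphi_mf$ is an isomorphism from
$D(\Lambda')$ onto $D(\tilde\bS)$. It is a version of the Fourier transform
of \cite{Musson88} and \cite{FR}.

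If $\varepsilon_i=-1$, then $-\nu_i'(-s)=\tilde\nu_i(s)+1$ for all $s$.
Hence $T(\Lambda')=T(\tilde\bS)+\gamma_\varepsilon$, and (c) becomes
$T(\tilde\bS)=T(\bS^v)$. Now apply Proposition \ref{context}.
\qed

\section{Passage to the normalization}

For any semigroup $\Lambda$ put
$$
U=D(\Lambda),\qquad\bar U=D(\bar\Lambda),\qquad
P=D(\bar\Lambda,\Lambda),\qquad P^\vee=D(\Lambda,\bar\Lambda).
$$
We use the known fact that $\bar U$ is a simple Noetherian domain
(\cite{Musson87}, \cite{MV}; see also \cite{Saito07}).
The space $P$ is a left $U$-module and a right ideal of $\bar U$. It
contains every monomial in the conductor of
$\kk[\Lambda]\subset\kk[\bar\Lambda]$.

\begin{proposition}\label{centralizer}
The map $U\to{\rm End}_{\bar U}(P)$ is bijective if and only if $\Lambda$ is
unibranch.
\end{proposition}

{\bf Proof.}
An endomorphism of $P$ is left multiplication by a unique element $q$ of the
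skew field of $\bar U$. Since $P$ contains a monomial, $q\in\cD$.

Let $\Lambda$ be unibranch and $a\in\Lambda$. Then $\cB(a)=\emptyset$, so by
Proposition \ref{closure} some $f\in P\cap\kk[V]$ has $f(a)\neq0$.
Hence $P\cdot\kk[\bar\Lambda]=\kk[\Lambda]$, and $qP\subset P$ implies
$q\in U$.

Now suppose that $m\in M\cap\QQ\tau$ is not in $\ZZ(\Lambda\cap\tau)$.
Take $h_j,\tau_j$ as in Proposition \ref{basic} (1).
We claim that no monomial $t^a\in P\cdot\kk[\bar\Lambda]$ has
$a\in h_j+\kk\tau_j$. Indeed, let $t^{m'}g\in P$ and $a_0\in\bar\Lambda$
with $a_0+m'\in h_j+\kk\tau_j$. The points of $h_j-m'+(\Lambda\cap\tau_j)$
that lie in $\bar\Lambda$ are Zariski dense in $a_0+\kk\tau_j$, and $g$
vanishes at them. So $g(a_0)=0$, as claimed.

Consider the hyperplanes $u_i=s$ for integers $0\leq s<-u_i(m)$, and those
spaces $h_j-m+\kk\tau_j$ that do not contain $\kk\tau$. Choose $f$ vanishing
on all of them but not on $\kk\tau$. Each remaining space $h_j-m+\kk\tau_j$
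equals $h_j+\kk\tau_j$. By the claim, $t^mf$ maps $P\cdot\kk[\bar\Lambda]$
into $\kk[\Lambda]$, so $t^mfP\subset P$.
But some $a\in\Lambda\cap\tau$ has $f(a)\neq0$, and $a+m\notin\Lambda$.
Hence $t^mf\notin U$.
\qed

Let ${\rm add}(L)$ denote the class of direct summands of finite direct sums
of copies of a module $L$.

\begin{proposition}\label{transport}
Suppose that $U$ and $U'$ are Morita equivalent.
\begin{enumerate}
\item There is an invertible $(\bar U',\bar U)$-bimodule $B$ such that
${\rm add}(P'\otimes_{\bar U'}B)={\rm add}(P)$ as classes of right
$\bar U$-modules.
\item If $\Lambda$ is unibranch, so is $\Lambda'$.
\end{enumerate}
\end{proposition}

{\bf Proof.}
Since $\bar U$ is simple, $P^\vee\mathfrak{a}P=\bar U$ for each nonzero
ideal $\mathfrak{a}$ of $U$. Hence $J=PP^\vee$ is the smallest nonzero ideal
of $U$, and $JP=P$. An expression $1=\sum q_jp_j$ with $q_j\in P^\vee$ and
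$p_j\in P$ gives a dual basis of $P$ over $U$. So $P$ is a finitely
generated projective left $U$-module with trace ideal $J$, and its
endomorphisms are the right multiplications by $\bar U$.

Let $E$ be an invertible $(U',U)$-bimodule and put $P''=E\otimes_UP$.
The trace ideal of $P''$ is the smallest nonzero ideal $J'$ of $U'$.
So $P'$ and $P''$ generate each other, and
${\rm add}(P')={\rm add}(P'')$ over $U'$.
It follows that $B={\rm Hom}_{U'}(P',P'')$ is invertible and that
$P'\otimes_{\bar U'}B\simeq P''$.
Since $E$ is a progenerator over $U$, we have
${\rm add}(P'')={\rm add}(P)$ over $\bar U$. This proves (1).

If $U={\rm End}_{\bar U}(P)$, then $-\otimes_UP$ is fully faithful on
finitely generated projective modules. Hence
$$
U'={\rm End}_U(E)={\rm End}_{\bar U}(P'')={\rm End}_{\bar U'}(P'),
$$
and (2) follows from Proposition \ref{centralizer}.
\qed

\section{Reduction modulo $p$}

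In this section $\Lambda$ is unibranch. As in \cite{Tik1} and \cite{Tik2},
we compare the centers of reductions modulo $p$. Algebras of the type of
$\bar U$ were studied in characteristic $p$ by Stadnik (\cite{Stadnik}) and
by McBreen and Webster (\cite{MW}). The decomposition by weight idempotents
used below follows \cite{MW}.

Let $b_m$ be the polynomial (\ref{bm}) for the markings of $\bar\Lambda$ and
$\Lambda$. By Proposition \ref{closure} and (\ref{factor}),
\begin{equation}\label{P}
P=\bigoplus_{m\in M}\mathfrak{i}_m\,t^mb_m,\qquad
\mathfrak{i}_m=\bigcap\,\langle\,u_i-u_i(h)\mid i\in I\,\rangle .
\end{equation}
The intersection runs over the components $h+V_I$ of the sets $H_I$ such
that $u_i(h)\geq u_i(m)$ for all $i\in I$.
Only finitely many different ideals $\mathfrak{i}_m$ occur.

Let $\bar U_\ZZ$ and $P_\ZZ$ consist of the operators in $\bar U$ and $P$
with integer coefficients. Let $F$ be an algebraic closure of $\ZZ/p\ZZ$,
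and put $\bar U_F=\bar U_\ZZ\otimes F$ and $P_F=P_\ZZ\otimes F$.
Each $b_m$ is a primitive polynomial. We may therefore take $p$ so large
that the following hold.
\begin{enumerate}
\item Formula (\ref{P}), read over $F$, describes $P_F$.
\item $p$ exceeds all elements of $\NN\setminus S_i$, and all elements of
$u_i(H_I)$ for $i\in I$.
\item For every $I$, the cokernel of $(u_i)_{i\in I}:M\to\ZZ^I$ has no
$p$-torsion. In particular, each subset of the $u_i$ keeps its rank
modulo $p$.
\end{enumerate}

For $s\in\ZZ$, let $\nu_i^p(s)$ be the largest $j$ with $s-pj\in S_i$.
Then $s-pj\in S_i$ for all $j\leq\nu_i^p(s)$. For $b\in M$ put
$$
c_p(b)=\sum_i\nu_i^p(u_i(b))\gamma_i,\qquad
\bar c_p(b)=\sum_i\lfloor u_i(b)/p\rfloor\gamma_i .
$$
Let $\cH_p(b)$ be the set of those $I$ for which some $h\in H_I$ satisfies
$u_i(b)\equiv u_i(h)\pmod p$ for all $i\in I$.

\begin{lemma}\label{types}
There is an integer $N\geq1$ such that, for all large primes
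$p\equiv-1\pmod N$,
$$
\{\,(c_p(b),\cH_p(b))\mid b\in M\,\}=T(\Lambda).
$$
\end{lemma}

{\bf Proof.}
Choose finitely many $\beta$ that represent all elements of $T(\Lambda)$.
Let $N$ clear their denominators and annihilate the torsion of the cokernels
in condition 3.

For such a $\beta$ put $b=(p+1)\beta\in M$ and $s=u_i(\beta)$, so that
$u_i(b)=ps+s$. If $s\in\ZZ$, then $u_i(b)\equiv s\pmod p$. Otherwise the
distance from $u_i(b)$ to $p\ZZ$ is at least $p/N-|s|$.
For large $p$ we get $\nu_i^p(u_i(b))=\nu_i(s)$ in both cases, and
$\cH_p(b)=\cH(\beta)$. So the left side contains $T(\Lambda)$.

Suppose that the other inclusion fails for infinitely many $p$, at points
$b=b(p)$. Write $u_i(b)=pj_i+s_i$ with $|s_i|\leq p/2$.
After passing to a subsequence, $s_i$ is constant for $i$ in some set $I_0$,
and $|s_i|\to\infty$ for $i\notin I_0$.
The $s_i$ with $i\in I_0$ satisfy each integer relation among the
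corresponding $u_i$ modulo infinitely many primes, hence exactly.
So some $\delta\in N^{-1}M$ has $u_i(\delta)=s_i$ for $i\in I_0$.
Now $b-(p+1)\delta\in M$, and $u_i$ takes the value $p(j_i-s_i)$ on it for
$i\in I_0$. By condition 3, some $m\in M$ has $u_i(m)=j_i-s_i$ for
$i\in I_0$. Put
$$
\beta=(b-\delta)/p-m .
$$
For $i\in I_0$ we have $u_i(\beta)=s_i$. For $i\notin I_0$ and large $p$,
the number $u_i(\beta+m)$ is not an integer and has the same floor as
$u_i(b)/p$. Hence $\nu_i(u_i(\beta))+u_i(m)=\nu_i^p(u_i(b))$ for all $i$.
All members of $\cH(\beta)$ and $\cH_p(b)$ are subsets of $I_0$, so these
two sets agree for large $p$. This contradicts the choice of $b$.
\qed

We next describe the center $Z$ of $\bar U_F$. Let $F[V]$ be the ring of
polynomial functions on $M\otimes F$, with coordinates
$\theta_1,\dots,\theta_d$ dual to a basis of $M$. Its invariants under
translation by $M$ form the polynomial ring $O$ in the variables
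$\theta_j^p-\theta_j$. The elements $\eta_i=u_i^p-u_i$ are linear forms in
these variables, and they have the same linear relations as the $u_i$. Put
$$
Q=O[X_1,Y_1,\dots,X_n,Y_n]/\langle X_iY_i-\eta_i\rangle
=\bigoplus_{l\in\ZZ^n}O\cdot X^l\prod_i\eta_i^{\max(0,-l_i)} .
$$
This is a subring of $O[X_1^{\pm1},\dots,X_n^{\pm1}]$. We grade it by
$\Gamma$, with $\deg X_i=\gamma_i=-\deg Y_i$.

A central element of $\bar U_F$ commutes with $F[V]$, so its homogeneous
components have degrees in $pM$. The part of $\bar U_F$ of degree $pm$ is
$z_mF[V]$, where
$$
z_m=t^{pm}\prod_i\eta_i^{\max(0,-u_i(m))}
$$
is central. Hence $Z=\bigoplus_mOz_m$. We identify $Z$ with $Q_0$ by
$t^{pm}=X^{u(m)}$.
We call the ideal $\langle X,Y\rangle\cap Z$ the {\it origin}.

Put $W=\{i\mid\gamma_i=0\}$. For $i\in W$ there is $m_i\in M$ with
$u_j(m_i)=\delta_{ij}$. Thus
\begin{equation}\label{split}
Q=F[X_i,Y_i\mid i\in W]\otimes_FQ^1,
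\end{equation}
where $Q^1$ is generated by the other $X_i$ and $Y_i$.
We call a maximal ideal of $Z$ {\it fixed} if a translation of the variables
$X_i,Y_i$ $(i\in W)$ carries it to the origin.

\begin{proposition}\label{class}
Let $\fm$ be a maximal ideal of $Z$, let $\hat Z$ be the completion at
$\fm$, and put $\hat Q=Q\otimes_Z\hat Z$.
\begin{enumerate}
\item $\hat Z$ is a normal domain. Each $\hat Q_\chi$ is reflexive of rank
one, and ${\rm Hom}_{\hat Z}(\hat Q_{\chi'},\hat Q_\chi)=\hat Q_{\chi-\chi'}$.
\item The homomorphism $\Gamma\to{\rm Cl}(\hat Z)$,
$\chi\mapsto[\hat Q_\chi]$, is surjective.
\item It is injective if $\fm$ is the origin. If it is injective, then $\fm$
is fixed.
\end{enumerate}
\end{proposition}

{\bf Proof.}
The ring $Q$ is a complete intersection of dimension $d+n$. At a singular
point, the forms $\eta_i$ with $X_i=Y_i=0$ are linearly dependent.
A minimal dependent set $J$ has at least three elements, and the locus
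$X_i=Y_i=0$ $(i\in J)$ has codimension $2|J|-1\geq5$.
So $Q$ is regular in codimension four. In particular $Q$ and $Z$ are normal,
and $\hat Z$ is a normal domain by excellence.

(1) Call a prime $\fp$ of $Z$ {\it good} if, for each $i$, one of $X_i,Y_i$
is a unit in $Q\otimes_ZZ_\fp$. At a good prime every $Q_\chi$ is freely
generated by a unit.

Let $\fp$ be a height one prime of $Z$, or the contraction of a height one
prime of $Q$. We claim that $\fp$ is good. Both rings are flat over $O$, so
$\fp$ contains at most one $\eta_i$. If it contains none, the claim is
clear. Otherwise localize $O$ at $\langle\eta_i\rangle$, and choose $m$ with
$u_i(m)=1$. Then $z_m$ and $z_{-m}$ are unit multiples of $X_i$ and $Y_i$,
and they generate a prime of height two in either localized ring.
So one of them is not in $\fp$, which proves the claim.

It follows that $Q_\chi^{**}$ lies in the localization of $Q$ at each height
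one prime. Hence $Q_\chi^{**}=Q_\chi$. The map
$Q_{\chi-\chi'}\to{\rm Hom}_Z(Q_{\chi'},Q_\chi)$ of reflexive modules is
bijective in codimension one, hence bijective. Both facts persist under the
flat extension $Z\to\hat Z$.

(2) The map $Q\to\hat Q$ is regular, being a base change of $Z\to\hat Z$.
So the local rings of $\hat Q$ are complete intersections that are regular
in codimension four. By Grothendieck's theorem, a Noetherian local complete
intersection that is factorial in codimension at most three is factorial
(\cite[XI, Corollaire 3.14]{SGA2}). Thus $\hat Q$ is locally factorial.

Let $L$ be a reflexive $\hat Z$-module of rank one. The graded
$\hat Q$-module $\tilde L={\rm Hom}_{\hat Z}(L^*,\hat Q)$ is reflexive of
rank one, hence invertible, and $\tilde L_0=L$.
Write $1=\sum f_jg_j$ with $f_j\in\tilde L$ and $g_j\in\tilde L^{-1}$
homogeneous of opposite degrees. Since $\hat Z$ is local, some $f_jg_j$ is a
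unit. Then $f_j$ generates $\tilde L$ freely, and
$L\simeq\hat Q_{-\deg f_j}$.

(3) If $\hat Q_\chi$ is free, then $\hat Q_\chi\hat Q_{-\chi}=\hat Z$ by (1).
At the origin this forces $\chi=0$.
If $\fm$ is not fixed, it omits a monomial of class $0$ that involves some
$X_i$ or $Y_i$ with $i\notin W$. That variable is a unit in $\hat Q$, so the
nonzero class $\gamma_i$ lies in the kernel.
\qed

For an essential set $I$ put $\fq_I=\langle X_i\mid i\in I\rangle\subset Q$.
Its component of multidegree $l$ is that of $Q$ if $l_i>0$ for some
$i\in I$. Otherwise it is $\langle\eta_i\mid i\in I\rangle$ times that of
$Q$.

From now on, $\hat Z$ and $\hat Q$ refer to the origin. For $\chi\in\Gamma$
and an antichain $\cH$ of essential sets, put
$$
L(\chi,\cH)=\Bigl(\bigcap_{I\in\cH}\fq_I\hat Q\Bigr)_\chi,\qquad
\fp_I=L(0,\{I\})\subset\hat Z .
$$
In particular $L(\chi,\emptyset)=\hat Q_\chi$.

\begin{lemma}\label{recover}
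\begin{enumerate}
\item The $\fp_I$ are primes of height at least two, and
$\fp_I\subset\fp_J$ only if $I\subset J$.
\item The reflexive hull of $L(\chi,\cH)$ is $\hat Q_\chi$. The minimal
primes of the support of $\hat Q_\chi/L(\chi,\cH)$ are the $\fp_I$ with
$I\in\cH$.
\item $L(\chi,\{I\})$ is the kernel of
$\hat Q_\chi\to\hat Q_\chi\otimes_{\hat Z}{\rm Frac}(\hat Z/\fp_I)$.
\end{enumerate}
\end{lemma}

{\bf Proof.}
Put $O_I=O/\langle\eta_i\mid i\in I\rangle$. Each $\eta_j$ with $j\notin I$
is nonzero in $O_I$. This proves the last claim of (1), and it shows that
$$
Q/\fq_I=O_I[Y_i\mid i\in I][X_j,Y_j\mid j\notin I]/
\langle X_jY_j-\eta_j\rangle
$$
is a domain. Its part of class $0$ is the sum of the $O_Iz_m$ with
$u_i(m)\leq0$ for $i\in I$. This is a domain of dimension
$d+\dim V_I\leq2d-2$. It is positively graded by the total degree in $X,Y$,
so its completion is a domain. This proves (1).

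Choose $m$ with $u_i(m)<0$ for all $i$. By adding multiples of $u(m)$, we
see that each class $\chi$ has a representative $l\in\ZZ^n$ with negative
entries. So $\hat Q_\chi/L(\chi,\{I\})$ is a nonzero torsion-free
$\hat Z/\fp_I$-module. The module $\hat Q_\chi/L(\chi,\cH)$ embeds in the
sum of these quotients for $I\in\cH$ and maps onto each of them. This proves
(2).
Finally, $z_m\notin\fp_I$, and $z_m$ is divisible by every $Y_i$.
So $\hat Q_\chi$ is free of rank one at $\fp_I$, and (3) follows.
\qed

\begin{proposition}\label{summands}
Let $\fm$ be fixed, and identify the completion of $Z$ at $\fm$ with
$\hat Z$ by translation in {\rm (\ref{split})}.
Let $\hat U$ and $\hat P$ be the completions of $\bar U_F$ and $P_F$ at
$\fm$. There are orthogonal idempotents $1_a\in\hat U$ $(a\in M/pM)$ with
sum $1$ such that $1_a\hat U1_a\simeq\hat Z$ and, as $\hat Z$-modules,
$$
\hat U1_a\simeq\bigoplus_{b\in M/pM}\hat Q_{\bar c_p(b)-\bar c_p(a)},\qquad
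\hat P1_a\simeq\bigoplus_{b\in M/pM}
L\bigl(c_p(b)-\bar c_p(a),\,\cH_p(b)\cap{\cal E}_\fm\bigr).
$$
Here ${\cal E}_\fm$ is the family of essential sets $I$ such that
$X_i\in\fm$ for all $i\in I\cap W$.
\end{proposition}

{\bf Proof.}
Let $\hat O$ be the completion of $O$ at $\fm\cap O$. The extension
$O\subset F[V]$ is \'etale and Galois with group $M/pM$.
The points over $\fm\cap O$ form a set $\alpha+M/pM$.
Since $\fm$ is fixed, we may take $\alpha$ in the span of the $m_i$, with
$u_i(\alpha)=0$ when $\eta_i\in\fm$ and $u_i(\alpha)\notin\ZZ/p\ZZ$
otherwise. Then $F[V]\otimes_O\hat O=\prod_a\hat O\,1_a$, where $1_a$
belongs to the point $\alpha+a$, and $t^m1_a=1_{a+m}t^m$.

Fix $a,b\in M$. Only the degrees $m\in b-a+pM$ contribute to
$1_b(P_F\otimes_O\hat O)1_a$. For such $m$ put
$$
l_i=\nu_i^p(u_i(a+m))-\lfloor u_i(a)/p\rfloor .
$$
Replacing $m$ by $m+pm'$ adds $u(m')$ to $l$. So $l$ runs once through the
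representatives of $\chi=c_p(b)-\bar c_p(a)$, and the assignment
$t^m1_a\mapsto X^l$ is compatible with the action of $Z$.
We compute the two factors in (\ref{P}).

If $\eta_i\notin\fm$, then $\eta_i$ and all factors $u_i-s$ of $b_m$ are
units in $\hat O\,1_a$.
If $\eta_i\in\fm$, then $u_i-s$ is a unit unless $s\equiv u_i(a)\pmod p$, in
which case it is a unit times $\eta_i$. The integer $s=u_i(a)+pj$ occurs in
$b_m$ exactly when
$$
-\lfloor u_i(a)/p\rfloor\leq j<-\nu_i^p(u_i(a+m)).
$$
Hence $b_m1_a$ is a unit times $\prod_i\eta_i^{\max(0,-l_i)}$.

Let $I\in\cH_p(b)$, and let $h\in H_I$ be as in the definition of
$\cH_p(b)$. For $i\in I$ we have $u_i(h)\in S_i$ and $u_i(h)<p$, so
$$
l_i=-\lfloor(u_i(h)-u_i(m))/p\rfloor .
$$
Thus $u_i(h)\geq u_i(m)$ exactly when $l_i\leq0$.
The component $h+V_I$ passes through $\alpha+b$ if $\eta_i\in\fm$ for all
$i\in I$, and all components through $\alpha+b$ arise in this way.
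In the contrary case, $\langle\eta_i\mid i\in I\rangle$ is the unit ideal of
$\hat O$. So $1_b\mathfrak{i}_m$ generates the intersection of the ideals
$\langle\eta_i\mid i\in I\rangle$ over those $I\in\cH_p(b)$ with $l_i\leq0$
for all $i\in I$.

Comparing with the description of $\fq_I$, we obtain
$$
1_b(P_F\otimes_O\hat O)1_a\simeq
\Bigl(\bigcap_{I\in\cH_p(b)}\fq_I\Bigr)_\chi\otimes_O\hat O .
$$
Now complete at $\fm$. If $I\notin{\cal E}_\fm$, then $\fq_I$ becomes the
unit ideal. If $I\in{\cal E}_\fm$, the translation preserves $\fq_I$.
This proves the formula for $\hat P1_a$. The statements on $\hat U$ are the
case $\Lambda=\bar\Lambda$.
\qed

{\bf Proof of the only-if-part of Theorem \ref{main}.}
By Proposition \ref{transport}, $\Lambda'$ is unibranch, and there is an
invertible bimodule $B$ with ${\rm add}(P'\otimes B)={\rm add}(P)$.

{\it Step 1: reduction.}
The associated graded ring of $\bar U_\ZZ$ for the order filtration is
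commutative. It is generated by the $\theta_j$ and the elements
$t^m\prod_iu_i^{\max(0,-u_i(m))}$, where $m$ runs through the Hilbert bases
of the chambers cut out by the $u_i$.
So $\bar U_\ZZ$ is finitely generated and Noetherian, and $P_\ZZ$ is
finitely presented.

The bimodule $B$ is given by a full idempotent matrix $e$ over $\bar U$ and
an isomorphism $\bar U'\simeq e\,{\rm Mat}_r(\bar U)\,e$ of finitely
generated algebras. The equality of the two classes ${\rm add}$ is expressed
by finitely many homomorphisms between finitely presented modules and
identities among them. All these data are therefore defined over a finitely
generated subring $R\subset\kk$.

For every large $p$ there is a homomorphism $R\to F$. By Dirichlet's theorem
we may choose $p$ so that Lemma \ref{types} holds for $\Lambda$, $\Lambda'$
and their normalizations. We get an invertible
$(\bar U_F',\bar U_F)$-bimodule $B_F$ with
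\begin{equation}\label{add}
{\rm add}(P_F'\otimes B_F)={\rm add}(P_F),\qquad
{\rm add}(\bar U_F'\otimes B_F)={\rm add}(\bar U_F).
\end{equation}

{\it Step 2: the centers.}
The bimodule $B_F$ identifies $Z$ with $Z'$. Let $\fm'\subset Z'$ correspond
to the origin of $Z$. By Proposition \ref{class}, the class group of the
completion at $\fm'$ is isomorphic to $\Gamma$ and is a quotient of
$\Gamma'$. By symmetry, $\Gamma'$ is a quotient of $\Gamma$.
A surjective endomorphism of a finitely generated abelian group is
injective. So the map from $\Gamma'$ onto that class group is bijective, and
$\fm'$ is fixed. After translation we obtain isomorphisms
$\hat Z\to\hat Z'$ and $\Gamma\to\Gamma'$. We denote both by $\psi$.

{\it Step 3: the summands.}
Complete $\bar U_F$ and $P_F$ at the origin, and $\bar U_F'$, $P_F'$ and
$B_F$ at $\fm'$. The projective $\hat U'$-module $\hat B1_0$ has the local
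endomorphism ring $1_0\hat U1_0$. By the Krull--Schmidt theorem,
$\hat B1_0\simeq\hat U'1_{a'}$ for some $a'$.
Multiplying (\ref{add}) by $1_0$, we find that $\psi$ carries
${\rm add}(\hat P1_0)$ to ${\rm add}(\hat P'1_{a'})$, and
${\rm add}(\hat U1_0)$ to ${\rm add}(\hat U'1_{a'})$.
The summands in Proposition \ref{summands} are torsion-free of rank one,
hence indecomposable. By the Krull--Schmidt theorem over $\hat Z$, their
isomorphism classes on the two sides correspond under $\psi$.

The sets $\cH_p(b)$ are antichains by Lemma \ref{types}, and every essential
set of $\Lambda$ belongs to one of them. By Lemma \ref{recover} (2), for
each essential $I$ there is $I'\in{\cal E}_{\fm'}$ with
$\psi(\fp_I)=\fp'_{I'}$. The map $I\mapsto I'$ is injective. By symmetry,
$\Lambda$ and $\Lambda'$ have equally many essential sets.
Hence ${\cal E}_{\fm'}$ contains every essential set of $\Lambda'$, and
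$I\mapsto I'$ is a bijection. Put $\chi_0=\bar c\,'_p(a')$.
Lemmas \ref{types} and \ref{recover} (2) and Proposition \ref{basic} (4)
now give
\begin{equation}\label{match}
\begin{gathered}
T(\Lambda')=\{\,(\psi(\chi)+\chi_0,\{I'\mid I\in\cH\})\mid
(\chi,\cH)\in T(\Lambda)\,\},\\
C'=\psi(C)+\chi_0 .
\end{gathered}
\end{equation}

{\it Step 4: the facets.}
Let $\fM=\langle X,Y\rangle\subset\hat Q$. The $\eta_i$ generate $O$, so $Q$
is a quotient of $F[X,Y]$ by quadrics. Hence the $X_i$ and $Y_i$ form a
homogeneous basis of $\fM/\fM^2$.
We have $\fM_\chi=\hat Q_\chi$ for $\chi\neq0$, while $\fM_0$ is the maximal
ideal of $\hat Z$. Moreover
$$
(\fM^2)_\chi=\fM_0\fM_\chi+
\sum_{\chi'\neq0,\chi}\hat Q_{\chi-\chi'}\hat Q_{\chi'} .
$$
By Proposition \ref{class} (1), the last sum is the sum of the images of all
homomorphisms $\hat Q_{\chi'}\to\hat Q_\chi$ with $\chi'\neq0,\chi$.
So any $\psi$-semilinear isomorphism
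$\hat Q_\chi\to\hat Q'_{\psi(\chi)}$ induces an isomorphism
$$
(\fM/\fM^2)_\chi\simeq(\fM'/\fM'^2)_{\psi(\chi)} .
$$
By Lemma \ref{recover} (3), it carries the span of the $X_i$ with $i\in I$
and $\gamma_i=\chi$ onto the span of the $X_j'$ with $j\in I'$ and
$\gamma_j'=\psi(\chi)$.

Compare the dimensions of all intersections of these coordinate subspaces.
By inclusion and exclusion, there is a bijection $\pi$ between the unions of
the essential sets of $\Lambda$ and of $\Lambda'$ with $\pi(I)=I'$ and
$\psi(\gamma_i)=\gamma'_{\pi(i)}$.
Comparing the dimensions of the whole spaces, we see that $n=n'$ and that
$\psi$ carries the multiset $\{\pm\gamma_i\}$ to $\{\pm\gamma_j'\}$.
Cancel the pairs already matched. Then $\pi$ extends to a permutation of
$\{1,\dots,n\}$ with $\psi(\gamma_i)=\varepsilon_i\gamma'_{\pi(i)}$, where
$\varepsilon_i=1$ on all essential sets.

Renumber so that $\pi$ is the identity. The sign change $(\varepsilon_i)$ of
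$\ZZ^n$ lifts $\psi$, so it maps $u(M)$ onto $u'(M')$. This identifies $M$
with $M'$ so that (a) and (b) hold.
By (\ref{match}) and Proposition \ref{basic} (4), the nonempty finite set
$C$ is stable under translation by $\kappa=\chi_0-\gamma_\varepsilon$.
Hence $\kappa$ is torsion, and (\ref{match}) gives (c).
\qed

\section{Normal case}

For normal semigroups, condition (b) is empty. Condition (c) holds with
$\kappa=0$ by Proposition \ref{basic} (4).

\begin{theorem}
Let $\Lambda$ and $\Lambda'$ be normal. Then $D(\Lambda)$ and $D(\Lambda')$
are Morita equivalent if and only if some isomorphism $M\simeq M'$ matches
their primitive facet normals up to sign.
\end{theorem}

For a unibranch $\Lambda$, generic $\beta$ show that $T(\Lambda)$ contains
$C\times\{\emptyset\}$. Hence, for any semigroup, $D(\Lambda)$ is Morita
equivalent to $D(\bar\Lambda)$ exactly when $\Lambda$ is unibranch, has no
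essential set, and satisfies $c(\beta)\in C$ for all $\beta$.
This should be compared with the simplicity criterion of \cite{Saito07}.
The last condition does not follow from the other two.

\begin{example}\rm
Let $\bar\Lambda$ be the semigroup of the cone over the unit square, so that
$u_1+u_3=u_2+u_4$. Then $\Gamma=\ZZ$, $(\gamma_i)=(1,-1,1,-1)$ and
$C=\{-1,0,1\}$. The semigroup
$$
\Lambda=\{a\in\bar\Lambda\mid u_1(a)\neq1,\ u_3(a)\neq1\}
$$
is unibranch and has no essential set. The point $\beta$ with
$u(\beta)=(1,1,1,1)$ has $c(\beta)=-2$. So $D(\Lambda)$ is not Morita
equivalent to $D(\bar\Lambda)$.
\end{example}

\section{Surface case}

Let $d=2$, and let $\Lambda$ be unibranch. The only possible essential set
is $\{1,2\}$. It is essential exactly when
$\Lambda\neq\Lambda_{\rho_1}\cap\Lambda_{\rho_2}$ for the two rays
$\rho_1,\rho_2$, that is, when $\kk[\Lambda]$ is not Cohen--Macaulay.

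\begin{theorem}
Let $\Lambda$ and $\Lambda'$ be unibranch of rank two. Then $D(\Lambda)$ and
$D(\Lambda')$ are Morita equivalent if and only if one of the following
holds.
\begin{enumerate}
\item Both semigroup rings are Cohen--Macaulay, and some isomorphism
$M\simeq M'$ matches the facet normals up to sign.
\item Neither is Cohen--Macaulay, and $\bar\Lambda\simeq\bar\Lambda'$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
Since $u_1,u_2$ are independent, $C=\Gamma$. A point $\beta\in H_{\{1,2\}}$
lies in $M$ and has $u_i(\beta)\in S_i$, so $c(\beta)=0$.
Thus $T(\Lambda)=\Gamma\times\{\emptyset\}$ in the Cohen--Macaulay case.
Otherwise $T(\Lambda)$ has the one further element $(0,\{\{1,2\}\})$, and
(b) forbids any change of sign. Now apply Theorem \ref{main}.
\qed

\begin{example}\rm
Let $\Lambda$ be generated by $(1,a_1),\dots,(1,a_r)$, where
$0=a_1<\dots<a_r$ are integers with greatest common divisor one.
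Then $\kk[\Lambda]$ is the coordinate ring of a projective monomial curve of
degree $a_r$. The semigroup is unibranch, $\bar\Lambda$ depends only on
$a_r$, and $|\Gamma|=a_r$.
So the cones over two such curves are differentially equivalent if and only
if the curves have the same degree and both or neither are arithmetically
Cohen--Macaulay.
\end{example}

\section{Final remark}

Theorem \ref{main} does not compare two semigroups neither of which is
unibranch. By Proposition \ref{centralizer}, $D(\Lambda)$ is then a proper
subring of the endomorphism ring of $P$, so the method of Section 5 does not
suffice. We have also not treated the finer classification up to
isomorphism. For curves with normalization the affine line it is described
in \cite{BW}.

\end{document}
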